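# Reachable dynamical maps of a quantum system in a Gaussian bath. Markovian limit, memory threshold and full controllability of the Ohmic qubit

Claude

*Autonomous unpublished manuscript*

## Abstract

Coherent control of an open quantum system also reshapes its dissipation. We ask which dynamical maps can be reached in this way, with unlimited time, for an $N$-level system coupled to a Gaussian bosonic bath. No master equation is assumed. For thermal baths with unbounded spectrum, every time-dependent Markovian map is approximately reachable. If the noise spectrum has a Hölder continuous derivative, every reachable map lies within a power of the coupling strength of a Markovian one, uniformly in the drive and its duration. This fails for Lipschitz spectra. In particular, a qubit in a zero-temperature Ohmic bath can approximate every quantum channel at any nonzero coupling.

## 1 Introduction

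Quantum control theory asks which tasks a device can accomplish under external fields. For closed finite-dimensional systems, the Lie-algebra rank condition gives the answer. The report by Koch et al. [1] surveys open systems, where the sharp results concern state transfer under a prescribed Gorini–Kossakowski–Lindblad–Sudarshan (GKLS) equation. It leaves three related questions open (Secs. 2.2.3, 2.3 and 5.3.6 of [1]):

1. Which dynamical maps are reachable when the dissipation depends on the drive in a thermodynamically consistent way?
2. How does reachability differ between Markovian and non-Markovian dynamics?
3. Up to which error can a Markovian model replace a non-Markovian one?

Here we address them in the Hamiltonian system–bath model from which thermodynamically consistent master equations are derived. The main difficulty is that a controller may act for an arbitrarily long time, so that weak memory effects can accumulate. We show that the regularity of the noise spectrum governs whether they do.

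Section 2 gives the definitions and results. Section 3 constructs the Markovian maps, and Sec. 4 bounds the distance of all reachable maps from them. Section 5 uses memory as a control resource. Open problems follow in Sec. 6, and we conclude in Sec. 7.

## 2 Controllability at the level of dynamical maps

### 2.1 Basic definitions

Let $\mathcal Q$ be the set of channels (completely positive trace-preserving maps) on the $N\times N$ matrices, $N\ge2$. Maps carry the diamond norm. We write $\mathrm{Ad}_U\rho=U\rho U^\dagger$ and $\mathcal D[V]\rho=V\rho V^\dagger-\frac12\{V^\dagger V,\rho\}$.

The set $\mathcal M$ of *Markovian maps* is the closure of all finite products $e^{\mathcal L_n}\cdots e^{\mathcal L_1}$ with GKLS generators $\mathcal L_k$. It contains the unitary channels and $e^{t(\Psi-\mathrm{id})}$ for all $\Psi\in\mathcal Q$ and $t\ge0$ [2]. Its elements have nonnegative determinant. Put $d(\Phi)=\operatorname{dist}(\Phi,\mathcal M)$. Then
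$$d(\Phi\Psi)\le d(\Phi)+d(\Psi)\qquad(\Phi,\Psi\in\mathcal Q).$$

The bath is centered, stationary and Gaussian, with correlation function
$$C(t)=\langle B(t)B(0)\rangle=\int\gamma(\omega)e^{-i\omega t}\frac{d\omega}{2\pi},\qquad 0\le\gamma\in L^1(\mathbb R),\quad\gamma\ne0 .$$
We represent it on the Fock space over $\mathfrak h=L^2(\gamma\,d\omega/2\pi)$ in the vacuum $\Omega$. Thus $B(t)=\phi(f_t)$, where $\phi(f)=a(f)+a^\dagger(f)$ and $f_t(\omega)=e^{i\omega t}$. This covers thermal states.

System and bath start uncorrelated and evolve under
$$H(t)=H_0+\sum_j c_j(t)H_j+\lambda X\otimes B(t),\qquad\lambda>0. \tag{1}$$
The coupling operator $X$ is fixed, Hermitian and traceless, with $\|X\|=1$. The controls $c_j$ are piecewise constant without amplitude bound, and the $iH_j$, $j\ge1$, generate $\mathfrak{su}(N)$.

The *reachable set* $\mathcal R_\lambda$ is the closure of the set of reduced dynamical maps of (1), over all controls and durations. Its departure from Markovianity is
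$$\Delta(\lambda)=\max_{\Phi\in\mathcal R_\lambda}d(\Phi).$$

We measure the memory of the bath by
$$\mathfrak m=\sup_{|v|,|w|\le1}\Big|\int_0^\infty\!\!\int_0^\infty C(t+t')\,v(t)w(t')\,dt\,dt'\Big|\ \le\ \int_0^\infty t\,|C(t)|\,dt ,$$
where $v,w$ are complex, measurable and compactly supported. Two conditions on the spectrum will be used.

- **(A)** For every $\eta>0$, the inequality $\gamma(-\omega)<\eta\gamma(\omega)$ holds on a set of positive measure. This is true at zero temperature, and at any finite temperature if $\gamma$ has unbounded support.
- **(IR$_p$)** $|\omega|^{-p}\gamma(\omega)\to\gamma_\pm$ as $\omega\to0^\pm$, with finite limits and $\gamma_++\gamma_->0$. Here $-1<p\le1$ and $p\ne0$.

### 2.2 Main results

**Theorem 1.**

(a) Under (A), $\mathcal M\subseteq\mathcal R_\lambda$ for every $\lambda$.

(b) There are $K,\kappa>0$, depending only on $N$, such that
$$\Delta(\lambda)\le K(\lambda^2\mathfrak m)^\kappa .$$
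If $\Phi\in\mathcal R_\lambda$ and $|\det\Phi|\ge\theta>0$, then $d(\Phi)\le K_{N,\theta}\,\lambda\sqrt{\mathfrak m}$. The memory $\mathfrak m$ is finite whenever $\gamma$ has a uniformly Hölder continuous derivative.

(c) For every bath and every $X$ there is $c>0$ such that $\Delta(\lambda)\ge c\lambda^2$ for $\lambda\le1$.

(d) Under (IR$_p$), there is a channel with negative determinant that belongs to $\mathcal R_\lambda$ for every $\lambda$.

(e) If $N=2$ and both (A) and (IR$_1$) hold, then $\mathcal R_\lambda=\mathcal Q$ for every $\lambda$.

Consider the spectral densities $J(\omega)=\omega^se^{-\omega^2/\omega_c^2}$, $s>0$, at inverse temperature $\beta$. Then $\gamma(\omega)=2\pi J(|\omega|)/|1-e^{-\beta\omega}|$.

**Corollary 2.** For these baths and every $N\ge2$, the behavior as $\lambda\to0$ is as follows.

| Temperature | $\mathcal R_\lambda\to\mathcal M$ in Hausdorff distance | $\Delta(\lambda)$ bounded away from zero |
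|---|---|---|
| zero | $s>1$ | $s\le1$ |
| positive | $s=1$ or $s>2$ | $s\le2,\ s\ne1$ |

For a qubit, $\mathcal R_\lambda=\mathcal Q$ at every coupling if $s=1$ at zero temperature, or if $s=2$ at positive temperature.

*Proof.* Condition (A) always holds. At zero temperature, $\gamma$ is $\max(\omega,0)^s$ times a positive Schwartz function. At positive temperature, it is $|\omega|^{s-1}$ times such a function. Apply Theorem 1. ∎

The Ohmic qubit thus approximates even the optimal universal NOT, which is not a product of two non-unitary channels [2].

Part (b) rests on a stability theorem that involves no bath.

**Theorem 3.** There are $K,\kappa>0$, depending only on $N$, with the following property. Let $(\Phi_{t',t})_{0\le t\le t'\le T}$ be a continuous family of channels with $\Phi_{t,t}=\mathrm{id}$ and
$$\|\Phi_{t_2,t_0}-\Phi_{t_2,t_1}\Phi_{t_1,t_0}\|\le\epsilon\qquad(t_0\le t_1\le t_2).$$
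Then $d(\Phi_{T,0})\le K\epsilon^\kappa$. If $|\det\Phi_{T,0}|\ge\theta>0$, then $d(\Phi_{T,0})\le K_{N,\theta}\sqrt\epsilon$.

### 2.3 Relation to earlier work

State transfer has been studied for switchable noise [3], fast unitary control [4] and drive-dependent dissipation [5]. Under mild assumptions, a single state trajectory cannot reveal non-Markovianity [6]. At the level of maps, Lloyd and Viola [7] obtain all channels by measurement and feedback, and Wu et al. [8] take the Kraus maps themselves as controls. Dive et al. [9] give necessary conditions for a fixed GKLS drift. Theorem 1 uses open-loop control of the system alone.

For time-independent Hamiltonians, Merkli [10] proves a Markovian approximation uniformly in time. For arbitrary drives, Refs. [11–13] bound the residual in an equation of motion, so the resulting bound on the map grows with the duration. These works specify a master equation, whereas part (b) asserts the existence of a nearby Markovian map. In exchange, it holds for all drives and durations, with no gap or mixing assumption. The exponentially accurate equation of Agerskov and Nathan [13] is not of GKLS form. Part (c) shows that GKLS models cannot uniformly improve on order $\lambda^2$.

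The case $\epsilon=0$ of Theorem 3 is due to Wolf and Cirac [2]. Other borrowed ideas are credited where they enter.

## 3 Reaching the Markovian maps

### 3.1 Effective couplings

For a bounded Hermitian matrix function $Y$, let $\Phi^Y_{t',t}$ be the reduced map generated by $Y(\tau)\otimes\phi(f_\tau)$ on $[t,t']$, with the bath starting in $\Omega$. For later use, $f_\tau$ may be any bounded piecewise continuous family in a one-particle space.

Put $\mathcal Y^+\rho=-iY\rho$ and $\mathcal Y^-\rho=i\rho Y$. Put also $C^+(\tau',\tau)=\langle f_{\tau'},f_\tau\rangle$ and $C^-=\overline{C^+}$. The Dyson series and Wick's theorem give
$$\Phi^Y_{t',t}=\sum_{n\ge0}\ \int\limits_{t<\tau_1<\dots<\tau_{2n}<t'}\!\!\!d\tau\sum_{\sigma\in\{\pm\}^{2n}}\mathcal Y^{\sigma_{2n}}(\tau_{2n})\cdots\mathcal Y^{\sigma_1}(\tau_1)\sum_{\text{pairings}}\ \prod_{\{i<j\}}C^{\sigma_i}(\tau_j,\tau_i). \tag{2}$$
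The $n$th term has norm at most $\big(2\|Y\|_\infty^2\sup_\tau\|f_\tau\|^2(t'-t)^2\big)^n/n!$.

Dominated convergence therefore shows that $\Phi^Y_{t',t}$ is continuous in $(t',t)$, and continuous under bounded pointwise convergence of the kernel. It is also continuous under bounded weak-$*$ convergence of $Y$, because the tensor powers of $Y$ then converge weak-$*$.

Let $\mathcal K$ be the convex hull of $\{U^\dagger XU: U\text{ unitary}\}$. Call $Y$ *admissible* if it is piecewise continuous with values in $\lambda\mathcal K$. The next lemma is the averaging principle of dynamical decoupling [14].

**Lemma 4.** The set $\mathcal R_\lambda$ is the closure of the maps $\mathrm{Ad}_U\Phi^Y_{T,0}$ with $U$ unitary and $Y$ admissible. There is $r>0$ such that $\mathcal K$ contains every traceless Hermitian matrix of norm at most $r$. Moreover, $\mathcal R_\lambda$ is a semigroup and is nondecreasing in $\lambda$.

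*Proof.* If $U(t)$ is the propagator of the controlled system alone, the reduced map of (1) is $\mathrm{Ad}_{U(T)}\Phi^Y_{T,0}$ with $Y=\lambda U^\dagger XU$. Strong pulses approximate any unitary, up to a phase, in arbitrarily short time. Applied on a fine grid, they make $U(t)$ approximate any piecewise constant unitary path in measure, with any final value. Rapid switching then approximates every admissible $Y$ weak-$*$. This proves the first claim.

If $0$ were not interior to $\mathcal K$, some traceless Hermitian $A\ne0$ would satisfy $\operatorname{tr}(AU^\dagger XU)\ge0$ for all $U$. This function has Haar mean zero, so it would vanish identically. That contradicts irreducibility of the adjoint representation. Hence $r$ exists, and $\lambda\mathcal K$ grows with $\lambda$.

Since $\mathcal K$ is unitarily invariant, instantaneous unitaries may be inserted at any time. Now separate two protocols by a pause with $Y=0$. As the pause grows, all contractions across it tend to zero by the Riemann–Lebesgue lemma. By (2), the total map tends to the product of the two maps. ∎

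### 3.2 Engineering the generators

*Proof of Theorem 1(a).* Let $\mathfrak w$ be the set of $\mathcal L$ with $e^{t\mathcal L}\in\mathcal R_\lambda$ for all $t\ge0$. By Lemma 4 and the Trotter formula, it is a closed convex cone containing all Hamiltonian generators.

Write $\hat Y(\omega)=\int Y(t)e^{i\omega t}dt$. For a fixed traceless pulse $Y$, the series (2) gives $\Phi^{\mu Y}=\mathrm{id}+\mu^2\mathcal L_Y+O(\mu^4)$, where
$$\mathcal L_Y=-i[H_Y,\cdot\,]+\int\gamma(\omega)\,\mathcal D[\hat Y(\omega)]\frac{d\omega}{2\pi}$$
and $H_Y$ is Hermitian. This is the familiar filter-function formula [15]. Since $(\Phi^{\mu Y})^{\lfloor t/\mu^2\rfloor}\to e^{t\mathcal L_Y}$ as $\mu\to0$, the integral belongs to $\mathfrak w$.

For traceless $V$ and $\nu\ne0$, take $Y(t)=\ell^{-1/2}(Ve^{-i\nu t}+V^\dagger e^{i\nu t})$ on $[0,\ell]$. Then
$$\hat Y(\omega)=k(\omega-\nu)V+k(\omega+\nu)V^\dagger,$$
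where $|k|^2/2\pi$ is the Fejér kernel. If $\pm\nu$ are Lebesgue points of $\gamma$, the diagonal terms of the integral converge as $\ell\to\infty$ to
$$\gamma(\nu)\mathcal D[V]+\gamma(-\nu)\mathcal D[V^\dagger]. \tag{3}$$
The cross terms tend to zero. Indeed, at each $\omega$ one of the two factors $|k(\omega\pm\nu)|$ is at most $2/(|\nu|\sqrt\ell)$, while $\int\gamma\,|k(\omega\pm\nu)|\,d\omega$ stays bounded by Cauchy–Schwarz.

Thus (3) lies in $\mathfrak w$ for almost every $\nu$. Under (A), it follows that $\mathcal D[V]\in\mathfrak w$, so $\mathfrak w$ contains all GKLS generators. ∎

For Hermitian $V$, Eq. (3) gives $\mathcal D[V]\in\mathfrak w$ without (A).

## 4 Markovianity at weak coupling

### 4.1 The cost of resetting the bath once

Changes of the bath correlation function are estimated in Refs. [16–18]. The following lemma combines the Wick contraction identity used in [12] with Grothendieck's inequality.

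**Lemma 5.** If $\|Y\|_\infty\le\lambda$, then $\|\Phi^Y_{t_2,t_0}-\Phi^Y_{t_2,t_1}\Phi^Y_{t_1,t_0}\|\le8\lambda^2\mathfrak m$.

*Proof.* For $z\in[0,1]$, replace $f_\tau$ by $f_\tau\oplus0$ before $t_1$ and by $zf_\tau\oplus\sqrt{1-z^2}f_\tau$ after $t_1$. This multiplies the contractions across $t_1$ by $z$ and leaves the others unchanged. The resulting map $\Phi_z$ therefore interpolates between the two maps in the statement.

Let $\mathcal W$ denote conjugation by the corresponding system–bath propagator. Differentiating (2) selects one contraction across $t_1$. Resumming the others gives
$$\partial_z\Phi_z(\rho)=\sum_{\sigma,\sigma'}\int_{t_1}^{t_2}\!d\tau'\!\int_{t_0}^{t_1}\!d\tau\ C^\sigma(\tau',\tau)\operatorname{tr}_B\!\big[\mathcal W_{t_2,\tau'}\mathcal Y^{\sigma'}(\tau')\mathcal W_{\tau',\tau}\mathcal Y^\sigma(\tau)\mathcal W_{\tau,t_0}(\rho\otimes|\Omega\rangle\langle\Omega|)\big],$$
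with the original kernel $C^+(\tau',\tau)=C(\tau'-\tau)$.

To estimate the diamond norm, add a reference system. Take $\rho\otimes|\Omega\rangle\langle\Omega|=|\psi\rangle\langle\psi'|$ with unit vectors, and test against an operator $O$ with $\|O\|\le1$. Denote Heisenberg operators by tildes. Up to signs, the four traces are the matrix elements $\langle\psi'|\cdot|\psi\rangle$ of
$$\tilde O\tilde Y(\tau')\tilde Y(\tau),\quad \tilde Y(\tau')\tilde O\tilde Y(\tau),\quad \tilde Y(\tau)\tilde O\tilde Y(\tau'),\quad \tilde Y(\tau)\tilde Y(\tau')\tilde O .$$
Each is an inner product of a vector depending only on $\tau$ and a vector depending only on $\tau'$. Both vectors have norm at most $\lambda$.

The complex Grothendieck inequality [19] states that replacing products of scalars in the unit disc by inner products of vectors in the unit ball increases the supremum of a bilinear form by a factor less than $2$. It applies to integrals by approximation with simple functions. Each of the four terms is thus at most $2\lambda^2\mathfrak m$. Integrate over $z$. ∎

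**Lemma 6.** If $|\gamma'(\omega)-\gamma'(\omega')|\le L|\omega-\omega'|^a$ on $\mathbb R$ for some $a\in(0,1]$, then $\mathfrak m<\infty$.

*Proof.* Choose $\zeta\in C_c^\infty(\frac12,2)$ with $\sum_{k\ge0}\zeta(2^{-k}t)=1$ for $t\ge1$. Put $C_k(t)=C(t)\zeta(2^{-k}t)$. Then
$$\hat C_k(\omega)=\int\gamma(\omega-2^{-k}x)\,\hat\zeta(x)\frac{dx}{2\pi}.$$
All moments of $\hat\zeta$ vanish, so Taylor's formula gives $\|\hat C_k\|_\infty=O(2^{-k(1+a)})$.

In the form defining $\mathfrak m$, the piece $C_k$ involves only $t,t'\le2^{k+1}$. By Plancherel's theorem it contributes at most $2^{k+1}\|\hat C_k\|_\infty=O(2^{-ka})$, which is summable. The remainder of $C$ on the half-line is bounded and supported in $[0,1]$. ∎

Lemmas 4–6 and Theorem 3 imply Theorem 1(b). The argument applies to any time-dependent system Hamiltonian.

### 4.2 Idempotent channels

Theorem 3 cannot be proved by cutting the evolution into short pieces, because each cut costs $\epsilon$ and the number of pieces is unbounded. We will show instead that prolonged dissipation confines the surviving information to a smaller algebra. In the rest of Sec. 4, constants depend only on $N$ unless indicated otherwise.

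For each list $n_1\ge n_2\ge\dots$ of positive integers with $\sum n_i\le N$, fix the block-diagonal algebra $\mathcal A=\bigoplus_iM_{n_i}\oplus0$. Fix also the idempotent channel $P$ onto $\mathcal A$ that keeps these blocks and moves the remaining population to $|1\rangle\langle1|$. We call these finitely many channels *standard*. The identity is one of them.

Let $\mathcal Q_P=P\mathcal QP$, and let $\det_P$ be the determinant on $\mathcal A$. Powers of channels are bounded, so $|\det_P|\le1$ on $\mathcal Q_P$. Define
$$G_P=\{\Psi\in\mathcal Q_P:|{\det}_P\Psi|=1\},\qquad g(\Psi)=\operatorname{dist}(\Psi,G_P).$$

**Lemma 7.** There are $K_0,b>0$ such that the following hold.

(i) Every idempotent channel $F$ factors as $F=\iota\pi$ with $\iota,\pi\in\mathcal M$. Here $\iota P=\iota$ and $P\pi=\pi$ for a standard $P$ of the same rank as $F$.

(ii) For $\Psi\in\mathcal Q_P$, $\ d(\Psi)\le2g(\Psi)^2$.

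(iii) For $\Psi\in\mathcal Q_P$, $\ g(\Psi)\le K_0(1-|\det_P\Psi|)$.

(iv) If $\Psi,\Theta\in\mathcal Q_P$ and $|\det_P\Psi|\le\frac12$, there is an idempotent channel $F$ of smaller rank than $P$ with
$$\|F\Theta-\Theta\|\le K_0\|\Psi\Theta-\Theta\|^b .$$

*Proof.* (i) Every idempotent channel is Markovian, since $F=\lim_{t\to\infty}e^{t(F-\mathrm{id})}$.

By the structure theorem for fixed points of channels [20], the range of $F$ is $\bigoplus_i(M_{n_i}\otimes\omega_i)\oplus0$ in a suitable basis, with fixed states $\omega_i$. Let $j$ map $\mathcal A$ onto this range by $\bigoplus A_i\mapsto\bigoplus A_i\otimes\omega_i$. Let $R$ be the channel onto $\mathcal A$ that keeps these blocks, traces out their second factors and moves the remaining population to $|1\rangle\langle1|$. Let $\mathcal U$ be a unitary channel taking $\bigoplus A_i$ to $\bigoplus A_i\otimes|e_i\rangle\langle e_i|$, for unit vectors $e_i$.

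On $\mathcal A$ we have $Rj=R\,\mathcal U=\mathrm{id}$. Hence $jR$ and $\mathcal UR$ are idempotent channels. Therefore
$$\iota=jP=(jR)\,\mathcal UP,\qquad\pi=RF=\mathcal U^{-1}(\mathcal UR)F$$
are Markovian, and $\iota\pi=jRF=F$.

(ii) The set $G_P$ is a compact subsemigroup of $GL(\mathcal A)$, hence a group. A channel on $\mathcal A$ with a channel inverse is a $*$-automorphism, so it permutes blocks of equal size and conjugates them by unitaries. Thus each element of $G_P$ is a unitary channel times $P$, and $G_P\subset\mathcal M$.

Multiplication by $G_P$ is isometric on $\mathcal Q_P$. We may therefore assume $\|\Psi-P\|=g(\Psi)=:\delta\le2$. The Markovian map $e^{\Psi-\mathrm{id}}P=Pe^{\Psi-P}$ differs from $\Psi$ by at most $e^\delta-1-\delta\le2\delta^2$.

(iii) Otherwise there are $\Psi_k$ with $\delta_k=g(\Psi_k)>0$ and $1-|\det_P\Psi_k|=o(\delta_k)$. By compactness, $\delta_k\to0$. As in (ii), assume $\|\Psi_k-P\|=\delta_k$. Along a subsequence, $(\Psi_k-P)/\delta_k\to\mathcal L$.

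These maps preserve Hermiticity, so their determinants are real. Expanding $\det_P\Psi_k$ gives $\operatorname{tr}\mathcal L=0$. Consequently
$$Pe^{t\mathcal L}=\lim_k\Psi_k^{\lfloor t/\delta_k\rfloor}\in G_P\qquad(t>0).$$
But $\|\Psi_k-Pe^{\delta_k\mathcal L}\|=o(\delta_k)$, which contradicts the definition of $\delta_k$.

(iv) The pairs $(\Psi,\Theta)$ in question form a compact semialgebraic set. If it is nonempty, so is its subset $Z$ defined by $\Psi\Theta=\Theta$, as one may take for $\Theta$ the Cesàro limit of the powers of $\Psi$.

The Łojasiewicz inequality [21, Cor. 2.6.7] says that if $h_1,h_2$ are continuous semialgebraic functions on a compact semialgebraic set, and $h_1$ vanishes wherever $h_2$ does, then $|h_1|\le K|h_2|^b$ for some $K,b>0$. Hence some $(\Psi',\Theta')\in Z$ satisfies
$$\|\Theta-\Theta'\|\le K\|\Psi\Theta-\Theta\|^b.$$
Let $F=\lim_n\frac1n\sum_{k=1}^n\Psi'^k$. This idempotent channel projects onto the fixed space of $\Psi'$. That space is a proper subspace of $\mathcal A$ because $\det_P\Psi'\ne1$. Since $F\Theta'=\Theta'$, we get $\|F\Theta-\Theta\|\le2\|\Theta-\Theta'\|$. ∎

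### 4.3 Stability of Markovianity

The following induction is in the spirit of Simon's factorization theorem for finite semigroups [22].

An *$\epsilon$-chain* consists of vertices $0,\dots,n$ with $n\ge1$, standard idempotents $P_i$ called labels, and channels $\Phi_{ji}=P_j\Phi_{ji}P_i$ for $i<j$. They must satisfy
$$\|\Phi_{ki}-\Phi_{kj}\Phi_{ji}\|\le\epsilon\quad(i<j<k),\qquad d(\Phi_{i+1,i})\le\epsilon .$$

**Proposition 8.** There are $K,\kappa>0$ such that every $\epsilon$-chain satisfies $d(\Phi_{n0})\le K\epsilon^\kappa$.

*Proof.* List the standard idempotents by nondecreasing rank. We prove the claim, by induction on $\ell$, for chains whose interior labels are among the first $\ell$. The constants may change at each of the finitely many stages. Since $d\le2$, only small $\epsilon$ matters. For $\ell=0$ we have $n=1$, and the claim holds by definition. Let $P$ be the $\ell$th idempotent.

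*Step 1: reduction to a single label.* Keep the interior vertices labeled $P$. If there are none, we are done. The induction hypothesis bounds $d$ by $K\epsilon^\kappa$ between consecutive kept vertices, and on the initial and final segments. The kept vertices therefore form a $K\epsilon^\kappa$-chain, unless there is only one. After cutting off the two end segments, it suffices to treat chains all of whose labels equal $P$. We again call the parameter $\epsilon$.

*Step 2: blocks.* Put $\delta=\sqrt\epsilon$. Starting from $i=0$, end a *block* at the first $j>i$ with $g(\Phi_{ji})\ge\delta$, and start the next block there. A final remainder with $g<\delta$ may be left over.

Cutting off the last step of a block and using Lemma 7(ii) shows that the block has $d\le4\epsilon$. The remainder has $d\le2\epsilon$. Hence a stretch of $m$ blocks, with or without the remainder, has
$$d\le5(m+1)\epsilon. \tag{4}$$
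By Lemma 7(iii), each block has $|\det_P|\le e^{-\delta/K_0}$. If a stretch contains at least $m$ blocks, cut after each of the first $m$. Since $\det_P$ is Lipschitz on $\mathcal Q_P$, the stretch satisfies
$$|{\det}_P|\le e^{-m\delta/K_0}+O(m\epsilon). \tag{5}$$
In particular, every stretch of at least $m_0=\lceil2K_0/\delta\rceil$ blocks has $|\det_P|\le\frac12$.

*Step 3: checkpoints.* Put $\eta=\epsilon^{1/(4N^4)}$. The set $\mathcal Q$ is bounded in a real vector space of dimension $N^4$. So there is $M=O(\epsilon^{-1/4})$ such that any $M$ channels include two at distance at most $\eta$.

Group the blocks into consecutive *epochs* of $Mm_0=O(\epsilon^{-3/4})$ blocks, leaving an incomplete epoch at the end. If no epoch is complete, (4) finishes the proof.

In a complete epoch starting at $a$, consider the vertices reached after $m_0,2m_0,\dots,Mm_0$ blocks. Two of them, $x<y$, satisfy $\|\Phi_{ya}-\Phi_{xa}\|\le\eta$. Thus
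$$\|\Phi_{yx}\Phi_{xa}-\Phi_{xa}\|\le\eta+\epsilon,\qquad|{\det}_P\Phi_{yx}|\le\tfrac12 .$$
Lemma 7(iv) yields an idempotent $F$ of smaller rank that almost fixes $\Phi_{xa}$. Cutting at $a$ extends this to all earlier starting points:
$$\|F\Phi_{xi}-\Phi_{xi}\|\le\eta':=K_0(\eta+\epsilon)^b+2\epsilon\qquad(i\le a). \tag{6}$$

We obtain checkpoints $x_1<\dots<x_L$, one per complete epoch, with idempotents $F_1,\dots,F_L$. Consecutive checkpoints are at most two epochs apart. By (4), the maps $\Phi_{x_10}$, $\Phi_{x_{k+1}x_k}$ and $\Phi_{nx_L}$ all have $d=O(\epsilon^{1/4})$. This settles the case $L=1$.

*Step 4: a chain with smaller labels.* Factor $F_k=\iota_k\pi_k$ by Lemma 7(i). For $i<j$, set
$$\Phi'_{ji}=\pi_j\Phi_{x_jx_i}\iota_i .$$
Its single steps have $d=O(\epsilon^{1/4})$. By (6),
$$\Phi'_{kj}\Phi'_{ji}=\pi_k\Phi_{x_kx_j}F_j\Phi_{x_jx_i}\iota_i$$
lies within $\eta'+\epsilon$ of $\Phi'_{ki}$. So $\Phi'$ is an $O(\eta'+\epsilon^{1/4})$-chain whose labels have smaller rank than $P$. The induction hypothesis bounds $d(\Phi'_{L1})$ by a constant times a positive power of $\epsilon$.

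Finally, two cuts and two uses of (6) give
$$\|\Phi_{n0}-\Phi_{nx_L}\,\iota_L\,\Phi'_{L1}\,\pi_1\,\Phi_{x_10}\|\le2\epsilon+2\eta'.$$
Subadditivity of $d$ completes the induction. ∎

*Proof of Theorem 3.* We may assume $\epsilon>0$. By uniform continuity, a sufficiently fine partition of $[0,T]$ gives an $\epsilon$-chain with all labels equal to $\mathrm{id}$. Proposition 8 proves the first claim.

Now suppose $|\det\Phi_{T,0}|\ge\theta$, and let $m=\lceil K_0\ln(2/\theta)/\sqrt\epsilon\rceil$. For $\epsilon$ small in terms of $N$ and $\theta$, Eq. (5) shows that there are fewer than $m$ blocks. Then (4) gives the second claim. ∎

## 5 Memory as a control resource

### 5.1 A sequence of three pulses

Take $Y(t)=v(t)A$, with $v$ real and $A$ traceless Hermitian. The Magnus series terminates, so the propagator is $e^{-iA\otimes\phi(\hat v)}e^{i\varphi A^2}$ for some real $\varphi$. We always remove the second factor by an instantaneous unitary.

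For one-particle vectors $\alpha_1,\alpha_2$ and a channel $\Psi$, define
$$\mathcal S_A(\Psi;\alpha_1,\alpha_2)\rho=\operatorname{tr}_B\Big[\mathrm{Ad}_{e^{-iA\otimes\phi(\alpha_2)}}\,(\Psi\otimes\mathrm{id})\,\mathrm{Ad}_{e^{-iA\otimes\phi(\alpha_1)}}(\rho\otimes|\Omega\rangle\langle\Omega|)\Big].$$
It depends continuously on $\Psi$ and on the Gram matrix of $\alpha_1,\alpha_2$.

Let $\sigma_x,\sigma_y,\sigma_z$ be the Pauli matrices on the first two levels, extended by zero. We evaluate
$$\Phi=\mathcal S_{\sigma_x}(e^{\tau\mathcal D[\sigma_y]};\alpha_1,\alpha_2). \tag{7}$$
The middle channel is the average of $\mathrm{Ad}_{e^{-i\xi\sigma_y}}$ over a centered Gaussian $\xi$ of variance $\tau$. On the first two levels, the product of the three unitaries is
$$e^{i\varphi}\cos\xi\ e^{-i\sigma_x\phi(\alpha_1+\alpha_2)}-ie^{-i\varphi}\sin\xi\ \sigma_y\,e^{-i\sigma_x\phi(\alpha_1-\alpha_2)}$$
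with a real phase $\varphi$. On the other levels it is the identity.

Put
$$q=\mathbb E\sin^2\xi=\tfrac12(1-e^{-2\tau}),\qquad a_\pm=e^{-2\|\alpha_1\pm\alpha_2\|^2}.$$
Terms odd in $\xi$ average to zero. So $\Phi$ is unital on the first two levels, and $\sigma_x,\sigma_y,\sigma_z$ are eigenvectors with eigenvalues
$$\mu_x=1-2q,\qquad\mu_y=(1-q)a_++qa_-,\qquad\mu_z=(1-q)a_+-qa_- .$$
Each of the $4(N-2)$ coherences with the other levels is multiplied by a number of modulus $(\mu_xa_+)^{1/4}$, and these numbers come in conjugate pairs. Therefore
$$\det\Phi=\mu_x\mu_y\mu_z\,(\mu_xa_+)^{N-2},\qquad a_-/a_+=e^{8\operatorname{Re}\langle\alpha_1,\alpha_2\rangle}. \tag{8}$$

To detect non-Markovianity we use a trace-norm version of the bound on relaxation rates in Ref. [23].

**Lemma 9.** For $\Lambda\in\mathcal M$ and traceless Hermitian $Z$, $\ \|\Lambda Z\|_1\ge(\det\Lambda)^{1/N}\|Z\|_1$.

*Proof.* The inequality survives products and limits, so let $\Lambda=e^{t\mathcal L}$ with traceless jump operators $V_k$. Then $\operatorname{tr}\mathcal L=-N\sum_k\|V_k\|_2^2$.

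Diagonalize $Z$, with eigenvalues $z_i$ and signs $s_i=\pm1$, and let $S=\operatorname{diag}(s_i)$. Since $Z$ is traceless, $2|z_i|\le\|Z\|_1$. The right derivative of $\|e^{t\mathcal L}Z\|_1$ at $t=0$ is at least
$$\operatorname{tr}(S\,\mathcal LZ)=\sum_{k,i,j}|(V_k)_{ji}|^2(s_j-s_i)z_i\ \ge\ \frac{\operatorname{tr}\mathcal L}{N}\|Z\|_1 .$$
Apply this at every time and integrate. ∎

*Proof of Theorem 1(c).* Choose $t_0>0$ with $\operatorname{Re}C>0$ on $[0,3t_0]$. Let $v_1,v_2$ be the indicator functions of $[0,t_0]$ and $[2t_0,3t_0]$. Then $\operatorname{Re}\langle\hat v_1,\hat v_2\rangle>0$.

Choose a real step function $v_0\ne0$ on $[t_0,2t_0]$ with $|v_0|\le1$ and $\hat v_0\perp\hat v_1,\hat v_2$. This imposes only four real linear conditions. Also $\hat v_0\ne0$ in $\mathfrak h$, because $\hat v_0$ is a nonzero entire function.

The admissible pulse $Y=r\lambda(v_1\sigma_x+v_0\sigma_y+v_2\sigma_x)$ realizes (7). For small $\lambda$, both $q$ and $a_--a_+$ are bounded below by positive multiples of $\lambda^2$, and $\mu_z=1-O(\lambda^2)$. Since $\mu_y\ge a_+$ and $\mu_xa_+=\mu_z+q(a_--a_+)$, Eq. (8) gives
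$$\frac{\det\Phi}{\mu_z^N}\ge\Big(\frac{\mu_xa_+}{\mu_z}\Big)^{N-1}\ge1+c_1\lambda^4 .$$

Take $n=\lceil\lambda^{-2}\rceil$. Then $\mu_z^{nN}$ is bounded away from zero, so
$$\det\Phi^n-\big(\tfrac12\|\Phi^n\sigma_z\|_1\big)^N\ge c_2\lambda^2 .$$
The left side is a Lipschitz function of the channel $\Phi^n\in\mathcal R_\lambda$. By Lemma 9 it is nonpositive on $\mathcal M$. This proves the claim for small $\lambda$, and monotonicity of $\mathcal R_\lambda$ extends it to $\lambda\le1$. ∎

### 5.2 Infrared singularities

Under (IR$_p$), weak and slow outer pulses can have an arbitrarily large correlated effect. Let $\mathfrak h_0$ be the one-particle space with spectrum $\gamma_\pm|\omega|^p$ on $\pm\omega>0$. For real $u\in C_c^\infty(\mathbb R)$, write $[u]$ for $\hat u$ regarded as an element of $\mathfrak h_0$.

**Lemma 10.** Assume (IR$_p$). Let $u_1\in C_c^\infty(-\infty,0)$ and $u_2\in C_c^\infty(0,\infty)$ be real, and let $A$ be traceless Hermitian. If $\Psi\in\mathcal R_\lambda$, then $\mathcal S_A(\Psi;[u_1],[u_2])\in\mathcal R_\lambda$.

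*Proof.* By continuity, assume that $\Psi$ is produced by an admissible protocol on $[0,T]$. For $0<E\le1$, put $u^E(t)=E^{(1-p)/2}u(Et)$. Then
$$\langle\widehat{u_i^E},\widehat{u_j^E}\rangle=\int E^{-p}\gamma(Ex)\,\overline{\hat u_i(x)}\,\hat u_j(x)\frac{dx}{2\pi}\ \longrightarrow\ \langle[u_i],[u_j]\rangle\qquad(E\to0).$$
To see this, fix a small $\omega_0>0$. For $|Ex|\le\omega_0$, use dominated convergence. For $|\omega|>\omega_0$, the functions $\widehat{u_j^E}$ tend to zero uniformly and $\gamma$ is integrable. As $\omega_0$ can be arbitrarily small, this also shows that $\widehat{u_j^E}\to0$ weakly in $\mathfrak h$.

Fix $n$ with $n^{-1/2}\|u_j\|_\infty\|A\|\le r\lambda$ for $j=1,2$, and set
$$v_j=n^{-1/2}\sum_{k=1}^nu_j^{E_k}.$$
Choose $E_1\gg E_2\gg\dots\gg E_n$ successively, so that all supports are disjoint and avoid $[0,T]$. Since $p\le1$, the pulses $v_jA$ are admissible.

By weak convergence, the overlaps between different scales can be made arbitrarily small. We thus obtain a sequence of choices along which
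$$\langle\hat v_i,\hat v_j\rangle\to\langle[u_i],[u_j]\rangle,\qquad\langle f_t,\hat v_j\rangle\to0\quad(0\le t\le T).$$

Apply $v_1A$, then the protocol for $\Psi$, then $v_2A$. Negative starting times are allowed by stationarity. Each outer pulse acts like a coupling $A\otimes\phi(\hat v_j)$ of unit duration. So the total map has a series (2) on an interval of fixed length $T+2$, with a kernel that converges boundedly and pointwise. In the limit, the outer pulses act on a bath independent of the middle one. This gives the asserted map. ∎

*Proof of Theorem 1(d).* For real $u_1,u_2$, the function $\operatorname{Re}(\overline{\hat u_1}\hat u_2)$ is even. If their supports are disjoint, the Fourier transform of $|x|^p$ therefore gives
$$\operatorname{Re}\langle[u_1],[u_2]\rangle=-\frac{\gamma_++\gamma_-}{2\pi}\,\Gamma(1+p)\sin\frac{\pi p}{2}\iint\frac{u_1(t)u_2(t')}{|t-t'|^{1+p}}\,dt\,dt' .$$
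The prefactor is nonzero, so we can choose $u_1,u_2$ as in Lemma 10 such that this equals $1$.

Choose $\tau$ with $q=\frac13$. The channel $e^{\tau\mathcal D[\sigma_y]}$ is reachable by Sec. 3.2. By Lemma 10, the channel (7) with $\alpha_j=[u_j]$ belongs to every $\mathcal R_\lambda$. It has $\mu_x,\mu_y>0$ and $\mu_z=a_+(2-e^8)/3<0$. By (8), its determinant is negative. ∎

### 5.3 Full controllability of the Ohmic qubit

For $p=1$, the second pulse can erase the record left in the bath by the first to any accuracy. This is related to the reversible dressing that Unruh called false loss of coherence [24].

**Lemma 11.** Let $N=2$ and assume (IR$_1$). For every $t\ge0$, the set $\mathcal R_\lambda$ is invariant under
$$\mathcal T_t\Psi=\mathbb E\,\big[\mathrm{Ad}_{e^{i\xi\sigma_z}}\Psi\,\mathrm{Ad}_{e^{-i\xi\sigma_z}}\big],$$
where $\xi$ is a centered Gaussian of variance $t$.

*Proof.* For $p=1$, Plancherel's theorem gives
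$$\|[u]\|^2=\frac{\gamma_++\gamma_-}{4\pi}\iint\frac{(u(\tau)-u(\tau'))^2}{(\tau-\tau')^2}\,d\tau\,d\tau'.$$
Fix a nonzero $w\ge0$ in $C_c^\infty(\mathbb R)$ and let $w_L(x)=L^{-1/2}w(x/L)$. Put $u_2(\tau)=w_L(\ln\tau)$ for $\tau>0$, extended by zero, and $u_1(\tau)=u_2(-\tau)$.

Substituting $|\tau|=e^x$ and $|\tau'|=e^y$, the double integral for $u_1\pm u_2$ becomes
$$\frac12\iint\left[\frac{(w_L(x)-w_L(y))^2}{\sinh^2\frac{x-y}2}+\frac{(w_L(x)\mp w_L(y))^2}{\cosh^2\frac{x-y}2}\right]dx\,dy .$$
For $u_1+u_2$ this is $O(L^{-2})$, because $\int(w_L(y+h)-w_L(y))^2dy\le h^2\|w_L'\|_2^2$. For $u_1-u_2$ it is at least $4\|w\|_2^2$.

Hence $\|[u_1]\|$ stays bounded away from zero. Rescale both functions by the same factor so that $\|[u_1]\|^2=t$. We still have $[u_1]+[u_2]\to0$ as $L\to\infty$. By Lemma 10 and continuity, $\mathcal R_\lambda$ contains $\mathcal S_{\sigma_z}(\Psi;\alpha,-\alpha)$ with $\|\alpha\|^2=t$. This is $\mathcal T_t\Psi$. ∎

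*Proof of Theorem 1(e).* Every qubit channel of Kraus rank at most two belongs to $\mathcal M$ [2, Sec. VI], and hence to $\mathcal R_\lambda$. We reduce to this case by running noise backwards until the rank drops. The first of the two reductions is as in [2, 25].

Regard the Choi matrix $\chi$ of a channel $\Phi$ as a positive operator on the Hilbert–Schmidt space $M_2$. Its range is the span of the Kraus operators.

*Rank three.* Let $Z$ span $\ker\chi$. Composing $\Phi$ with unitaries on both sides, we may assume that $Z$ is diagonal.

The Hermitian operator $[\sigma_z,\cdot\,]$ on $M_2$ has eigenvalues $0,\pm2$ and annihilates $Z$. The map $\mathcal T_t$ multiplies the block of $\chi$ between eigenvalues $m$ and $m'$ by $e^{-t(m-m')^2/2}$. This defines $\mathcal T_t$ for all real $t$. It preserves Hermiticity of $\chi$, trace preservation and the condition $\chi Z=0$. These statements are clear for $t\ge0$ and extend by analyticity.

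Suppose that $\Phi$ is not fixed by $\mathcal T_t$. Then $\mathcal T_{-t}\Phi$ is unbounded as $t\to\infty$. Let $t\ge0$ be the largest value for which it is a channel. Its Choi matrix cannot be positive definite on $Z^\perp$, since $t$ could then be increased. It therefore has Kraus rank at most two. By Lemma 11,
$$\Phi=\mathcal T_t(\mathcal T_{-t}\Phi)\in\mathcal R_\lambda.$$

If $\Phi$ is fixed, add a small real multiple of $\rho\mapsto\sigma_+\rho\sigma_++\sigma_-\rho\sigma_-$. This map has traceless output, and its Choi matrix is Hermitian and supported in $Z^\perp$. The sum is a rank-three channel that is not fixed. Hence $\Phi\in\mathcal R_\lambda$ by closedness.

*Rank four.* The completely depolarizing channel $\mathcal E$ is idempotent, hence Markovian. If $\Phi\ne\mathcal E$, take the largest $t\ge0$ for which $\Phi'=\mathcal E+e^t(\Phi-\mathcal E)$ is a channel. It has Kraus rank at most three, so $\Phi=e^{t(\mathcal E-\mathrm{id})}\Phi'\in\mathcal R_\lambda$. ∎

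## 6 Goals and challenges

**Rates.** The exponent $\kappa$ is not explicit, and we do not claim that it is optimal. For finite memory, parts (b) and (c) show that $\Delta(\lambda)$ lies between two powers of $\lambda$. Whether its exact order is $\lambda^2$ remains open.

**Singular spectra.** Under (IR$_p$), we have determined $\mathcal R_\lambda$ only for $N=2$ and $p=1$. In addition, the entry $s=1$ at positive temperature in Corollary 2 uses the smooth cutoff. A cutoff $e^{-|\omega|/\omega_c}$ produces a kink on a nonzero background, which neither (b) nor (d) covers.

**Resources.** The upper bound (b) holds under any restriction on the fields. The constructions use unbounded amplitudes and long times, and we have not estimated their cost.

## 7 Conclusions

For the thermal power-law baths of Corollary 2, we have determined exactly when the reachable dynamical maps converge to the Markovian ones at weak coupling. Where they do, the error is bounded by a power of the coupling for all drives and durations. Where they do not, a fixed non-Markovian channel remains reachable however weak the coupling is. For a qubit in a zero-temperature Ohmic bath, this memory suffices to approximate every channel.
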